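# Subpolynomial clustering in a model of interacting motors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of the two-species bidirectional exclusion process, or hard-core run-and-tumble particles, on a ring of $L$ sites. Simulations and approximate theories indicate that the aggregate seen at a large ratio $Q$ of translation to switching rates is a finite-size effect. We prove a much stronger statement. For every $Q$, every density and every $\epsilon>0$, the largest cluster and the largest gap are both smaller than $L^\epsilon$, except with a probability that decays faster than any power of $L$. This excludes a single aggregate, a condensate of particles or of vacancies, and a power-law cluster distribution whose cutoff grows as a power of $L$. The proof combines a monotone coupling with a low-density expansion, every order of which is controlled up to diffusive times.

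## 1. Introduction

One-dimensional lattice gases that violate detailed balance can form macroscopic aggregates, even when their interactions are short-ranged. It is hard to decide by simulation whether a given model does so, because a long but finite correlation length can imitate a transition.

The question arises for cargo carried in both directions along a microtubule by opposing motors [1]. A minimal description is a lattice gas of hard-core particles that translate at rate $v$ and reverse direction at rate $\alpha$ [2]. Chacko, Muhuri and Tripathy [3] simulated this two-species bidirectional exclusion process (2S-BEP) on rings of up to 400 sites. They saw a cluster containing all the particles at large $Q=v/\alpha$, found that its onset moves out as $Q\sim L^2$, and inferred that it is a finite-size effect.

In active matter the model is called the persistent exclusion process. Soto and Golestanian [4] obtained an exponential cluster-size distribution by treating clusters as independent. Dandekar, Chakraborti and Rajesh [5] reached similar conclusions with mean-field and coalescence–fragmentation approximations, and mean-field results are also given in [6]. Mukherjee, Raghu and Mohanty [7] argued against phase separation using a model with restricted tumbling. The steady state is known exactly for two particles [8, 9], and for three in the continuum [10]. We know of no published proof, for the lattice model at fixed $Q$ and density, that macroscopic clusters are absent. The difficulty is that the steady state is unknown and the current is not a gradient [5].

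We prove that clusters and gaps grow more slowly than any power of $L$. Monotonicity lets us replace the system by one in which either the vacancies or the particles are dilute, with density a small negative power of $L$. We then expand the dynamics in the number of dilute objects. Collisions conserve number and have no net drift, by reflection symmetry. Each collision therefore acts through two derivatives, and no order of the expansion grows as a power of time. The expansion follows the inclusion–exclusion method of kinetic theory [11]. Using symmetry to remove a drift scale by scale is an idea from random walks in random environments [12].

## 2. Two Species Bidirectional Exclusion Process

There are $N=\rho L$ particles and $M=L-N$ vacancies on a ring of $L$ sites. Each particle has a spin $\pm1$ and two Poisson clocks. At rate $v=1$ it hops one site in the direction of its spin, if that site is empty. At rate $2\alpha=2/Q$ its spin is redrawn uniformly, so that it switches at rate $\alpha$.

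A cluster is a maximal run of particles. The gap $g_i$ is the number of vacancies between particles $i$ and $i+1$. The chain of gaps and spins is irreducible, and we call its steady state $\pi_{N,M}$. Let $s_*$ be the size of the largest cluster and $g_*$ the largest gap.

**Theorem.** *For every $Q,\epsilon,A\in(0,\infty)$ there is a constant $C$ such that, for all $1\le N<L$,*
$$
\pi_{N,M}\left(s_*>\frac{L^\epsilon}{1-\rho}\ \text{ or }\ g_*>\frac{L^\epsilon}{\rho}\right)\le CL^{-A}.\tag{1}
$$

Every configuration has $s_*\ge 1/(2(1-\rho))$ and $g_*\ge1/(2\rho)$. The bounds are thus optimal up to the factor $L^\epsilon$, even when $\rho$ depends on $L$.

At fixed $\rho$, the single-cluster probability $P(s_{max})$ of [3] decays faster than any power of $L$. There are typically at least $L^{1-\epsilon}$ clusters, and every moment of the cluster-size distribution is $L^{o(1)}$.

The proof treats two systems of *walkers* on a ring of $n$ sites at the same time.

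- **(P)** The walkers are the particles, each with its own spin and clocks.
- **(V)** The walkers are the vacancies, and the sites are the $n=N$ gaps [5]. Each particle becomes a bond. When its hop clock rings, one walker crosses the bond against the spin, if a walker is there to cross. A site can hold several walkers.

Both systems make sense for any number of walkers, and also on $\mathbb Z$. Listed in order, each walker jumps by one site at rate at most 2. Sets of walkers that stay apart use different clocks and spins. The dynamics commutes with reflection about any site, combined with reversal of the spins.

Two copies with the same clocks and spins are ordered in two ways, as one checks at a single hop. This is the usual basic coupling [13].

- **(M1)** If $g_i\le g_i'$ for all $i$, this remains true. Hence $\pi_{N,M}$ and $\pi_{N,M'}$ can be coupled with $g\le g'$ when $M\le M'$.
- **(M2)** On $\mathbb Z$, if the ordered positions satisfy $z_a\le z_a'$ for all $a$, this remains true.

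Throughout, $L$ is large and $n\le L^3$. A quantity is *negligible* if it is $O(L^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $X\prec Y$ if, for every $\eta>0$, $X\le CL^\eta Y$ up to a negligible term.

Constants may depend on $Q$, on fixed exponents and on fixed numbers of walkers, but never on the state. We discard negligible errors in sums with polynomially many terms. Finally, put
$$
\ell_t=\sqrt t\,(\log L)^2,\qquad T_n=n^2/(\log L)^{10}.
$$

## 3. A Fixed Number of Walkers

Let $Z_t$ be the ordered positions of $k$ walkers. Let $G_t$ be the heat semigroup with variance $2Dt$ in each coordinate.

**Lemma 1.** *On $\mathbb Z$ there are $D>0$ and exponents $c_k\in(0,1/4]$, with $c_1=1/4$, such that the following holds. For all initial positions $z$ and spins, all $t\ge1$ and every symmetric 1-Lipschitz function $\phi$,*
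$$
|\mathbb E\phi(Z_t)-G_t\phi(z)|\le Ct^{1/2-c_k},\tag{2}
$$
$$
\mathbb P\Big(\max_{t'\le t}|Z_{t'}-z|>x\sqrt t\Big)\le Ce^{-x/C}.\tag{3}
$$

*Proof.* Let $d$ be the supremum of $\mathbb E|Z_{t'}-z|$ over $t'\le t$ and initial states. It is finite. By the Markov property, $\mathbb E|Z_{t_*}-z|\le2d$ for every stopping time $t_*\le t$. So the probability of moving a distance $4d$ before time $t$ is at most $1/2$. As (2) gives $d\le C\sqrt t$, iterating this bound gives (3). It remains to prove (2), and we may take $t$ large.

*Comparison with fresh spins.* Call spins fresh if they are independent and uniform. Put $b=\lceil\log^3t\rceil$. Start two more systems, with fresh spins and the same clocks, from positions $z^\pm$ with $z_a^-+b\le z_a\le z_a^+-b$.

With probability $1-O(t^{-10})$, all spins that the walkers meet before time $t$ are redrawn by time $\log^2t$, and no walker has moved $b/2$ by then. In that case (M2) gives $Z_t^-\le Z_t\le Z_t^+$.

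Let $\Sigma_t$ be the sum of the positions. Put $r(z)=|z-\bar z\mathbf 1|$, where $\bar z$ is their mean. If $z^\pm$ are closely packed, their mean total displacements vanish by reflection symmetry. Therefore
$$
|\mathbb E\Sigma_t-\Sigma_0|\le C(r(z)+\log^3t).\tag{4}
$$

*One walker.* Taking $z^\pm=z\pm b$ shows that we may assume fresh spins, at a cost $O(\log^3t)$. We use a regeneration argument of the kind found in [14].

Call a spin exposed from the time the walker consults it until it is next redrawn. Given the walker's history, the unexposed spins are fresh. Spins become exposed at rate at most 2, and each leaves the exposed set at rate $2\alpha$. Returns to the empty exposed set therefore cut the path into independent, identically distributed cycles. Their durations and displacements have exponential moments, and the displacement is symmetric and nondegenerate.

Let $2D$ be the variance of the displacement divided by the mean duration. The number of cycles by time $t$ differs from a deterministic number by $O(\sqrt t)$ in mean. By Wald's identity, replacing it by that number changes the position by $O(t^{1/4})$ in mean. A sum of independent, identically distributed centred variables with a finite third moment is within Wasserstein distance $O(1)$ of the matching Gaussian [15]. This proves (2) for $k=1$.

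*Separated walkers.* Assume the lemma for fewer than $k$ walkers, and put $c=\min_{k'<k}c_{k'}$. If $r=r(z)\ge1$, the largest spacing splits the walkers into two sets at distance at least $r/C$. By (3), they stay apart for a time $r^{2-c}$, except with probability $Ce^{-r^{c/2}/C}$. Applying (2) to each set gives
$$
|\mathbb E\phi(Z_h)-G_h\phi(z)|\le C(1+h)^{1/2-c}\le Cr^{1-2c},\qquad h\le r^{2-c}.\tag{5}
$$

Let $\psi$ be the $C^1$ function that vanishes below $r_0\ge1$ and has $\psi''(x)=x^{-1-c/2}$ above $r_0$. Then $\Psi=\psi\circ r$ is convex, with Lipschitz constant at most $2/c$. For $r\ge r_0$ and $h=r^{2-c}$, Taylor's formula gives $G_h\Psi(z)-\Psi(z)\ge r^{1-3c/2}/C$, with $C$ independent of $r_0$.

Fix $r_0$ so large that this gain dominates the error in (5). A time step of length $r^{2-c}$, taken from $r\ge r_0$, then raises the mean of $\Psi$ by at least $r^{1-3c/2}/C$. Call it an outer step.

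*Spreading.* Divide $[0,t]$ into outer steps when $r\ge r_0$ and unit steps otherwise. A unit step also raises the mean of $\Psi$ by a positive constant. Indeed $\Psi$ starts at zero, and the rightmost walker can move away while the others stay put. So every complete step of length $h$ gains at least $h^{1/3}/C$.

Let $t_*$ be the start of the last, incomplete step. Then $\mathbb Et_*^{1/3}\le C\,\mathbb Er(Z_{t_*})$ and $t-t_*\le1+r(Z_{t_*})^2$. Hence $\mathbb Er(Z_{t_*})\ge t^{1/3}/C-C$. By (5) and convexity, the last step leaves the mean of $\Psi$ at least $r(Z_{t_*})/C-C$. Thus, from every initial state,
$$
\mathbb E\Psi(Z_t)\ge t^{1/3}/C-C .
$$

*Summing the errors.* Put $r_1=t^{1/48}$. Now take outer steps when $r\ge r_1$, and inner steps of length $r_1^6$ otherwise. By the spreading bound, an inner step gains at least $r_1^2/C$. The expected total gain of the complete steps is at most $Cd$.

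Telescope $\mathbb E\phi(Z_t)-G_t\phi(z)$ over the steps, using the functions $\phi_u=G_{u+\sqrt t}\phi$, where $u$ is the remaining time. The extra smoothing costs $O(t^{1/4})$ and gives $|\nabla^2\phi_u|\le Ct^{-1/4}$.

In an inner step, expand $\phi_u$ about $\bar z\mathbf1$. Its gradient there is parallel to $\mathbf 1$, by symmetry. So (4) bounds the error by $Cr_1+Ct^{-1/4}r_1^{12}\le Cr_1$. In an outer step we use (5). In both cases the error is at most $Cr_1^{-c/2}$ times the gain. The incomplete step costs $O(t^{1/2-c})$. Therefore
$$
|\mathbb E\phi(Z_t)-G_t\phi(z)|\le Cr_1^{-c/2}d+Ct^{1/2-c}.
$$
With the same $r_1$, this bound also holds at earlier times. Taking $\phi$ to be the distance of the ordered vector from $z$ gives $d\le C\sqrt t+Cr_1^{-c/2}d$. So $d\le C\sqrt t$, and (2) follows with $c_k=c/96$. ∎

On the ring, cut at the largest spacing. For $t\le T_n$ the walkers stay within $\ell_t$ of their starting points w.o.p., and Lemma 1 holds up to negligible errors. All times in the rest of this section and in Section 4 are at most $T_n$. The estimates there are trivial for times below $L^\eta$, so in their proofs we take times to be at least a small power of $L$.

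A *$k$-body function* $w(S,\sigma)$ depends on a configuration $S$ of $k$ walkers and on the spins. In (P) these are the spins of the walkers of $S$. Put
$$
\|w\|_1=\sum_S\max_\sigma|w(S,\sigma)|.
$$
Let $U_t$ be the $k$-walker semigroup. Write $\langle w\rangle$ for the average of $w$ over fresh spins. We regard it as a symmetric function on the continuous torus, constant on unit cubes centred at lattice points and zero on forbidden configurations.

**Lemma 2.** *For every $k$ there is $\gamma>0$ such that, from every initial state,*
$$
\mathbb P(Z_t=y)\prec t^{-k/2},\tag{6}
$$
$$
\|U_{t+h}w-G_t\langle U_hw\rangle\|_\infty\prec h^{-\gamma}\|w\|_\infty,\qquad 1\le h\le t\le h^{1+\gamma}.\tag{7}
$$

*Proof.* Let $b(t)$ be the supremum of the probability in (6). Put $h=t^{1-\beta}$, with $\beta>0$ small. To be at $y$ at time $t$, the walkers must be within $C\ell_h$ of $y$ at time $t-h$, up to a negligible probability. By (2), this has probability at most
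$$
C(\ell_h/\sqrt t)^k+Ct^{1/2-c_k}/\ell_h\prec(h/t)^{k/2}.
$$
So $b(t)\prec(h/t)^{k/2}b(h)$. Finitely many iterations reach a time below $L^\eta$, which proves (6).

For (7), first take two copies of one walker, at distance $\Delta$ and with arbitrary spins. Count the initial spins as exposed. Run the copies independently until neither has an exposed spin, which takes time $O(\log^2L)$ w.o.p.

The laws of the cycle duration on the events of displacement 1 and displacement 2 have a common part. We can therefore couple later cycles to have equal durations, with the difference of the positions making a lazy simple random walk. This is Mineka's coupling [16]. When the difference vanishes, both copies have the same position and fresh spins. Their laws at time $t$, spins included, are thus at total variation distance $\prec(1+\Delta)/\sqrt t$.

Now put $c=c_k/4$, and take two $k$-walker states whose positions differ by $O(h^{1/2-c})$. By (2), their positions at time $h/2$ can be coupled to a common Gaussian sample with mean error $O(h^{1/2-c})$. Except with probability $O(h^{-c/4})$, matched walkers are then within $h^{1/2-3c/4}$ of each other, and different pairs are at least $h^{1/2-c/4}$ apart.

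During the next time $h^{1-c}$, each system is a product of one-walker systems on disjoint arcs, up to a negligible error. The one-walker bound shows that the two laws at time $h$ are at total variation distance $\prec h^{-c/4}$.

Take $\|w\|_\infty=1$, and let $\phi$ be the average of $\langle U_hw\rangle$ over cubes of side $h^{1/2-c}$. We have shown that $|U_hw-\phi|\prec h^{-c/4}$. The Lipschitz constant of $\phi$ is $O(h^{c-1/2})$, so (2) gives $|U_t\phi-G_t\phi|\prec h^{-2c}$ for $t\le h^{1+2c}$. Also $|G_t\phi-G_t\langle U_hw\rangle|\le Ch^{-c}$. This proves (7) with $\gamma=c/4$. ∎

We use Lemma 2 as follows. Let $w$ be supported within $O(\ell_h)$ of one configuration, with $\|w\|_1\le1$, and let $3\le i\le m\le h^\gamma$. Applying (7) to $U_hw$ gives
$$
U_{ih}w=G_{(i-2)h}\tilde w+e,\qquad \tilde w=\langle U_{2h}w\rangle,\qquad |\tilde w|\prec h^{-k/2},\qquad |e|\prec h^{-k/2-\gamma}.\tag{8}
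$$
Here $\tilde w$ is negligible beyond distance $O(\ell_h)$ from that configuration, and $e$ beyond distance $O(\ell_{mh})$. In particular $\|\tilde w\|_1\prec1$ and $\|e\|_1\prec m^{k/2}h^{-\gamma}$.

## 4. Expansion in the Number of Walkers

For a $j$-body function $f$, let $\hat f(Z,\sigma)$ be its sum over all $j$-element subsets of the walkers of $Z$. Walkers on the same site count as distinct. For a set $S$ of $k\ge j$ walkers, define
$$
U_t^{kj}f(S,\sigma)=\sum_{S'\subset S}(-1)^{k-|S'|}\,\mathbb E_{S',\sigma}\hat f(Z_t,\sigma_t).
$$
Inclusion–exclusion and the Markov property give
$$
\mathbb E_{Z,\sigma}\hat f(Z_t,\sigma_t)=\sum_{k\ge j}\widehat{U_t^{kj}f}(Z,\sigma),\qquad U_{t+h}^{kj}=\sum_{l=j}^kU_h^{kl}U_t^{lj}.\tag{9}
$$
We have $U_t^{kk}=U_t$. Since the number of walkers is conserved, $U_t^{kj}1=0$ for $k>j$.

Let $\kappa_t(S,Y)$ be the supremum of $|U_t^{kj}f(S,\sigma)|$ over $\sigma$ and over functions $|f|\le1$ supported on the configuration $Y$. Put
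$$
\|U_t^{kj}\|=\max_Y\sum_S\kappa_t(S,Y).
$$
This norm is submultiplicative, and $\|U_t^{kj}f\|_1\le\|U_t^{kj}\|\,\|f\|_1$. We need two consequences of (3), for which we run all subsystems with the same clocks.

*Range.* The kernel $\kappa_t(S,Y)$ is negligible unless $S$ and $Y$ are within Hausdorff distance $3k\ell_t$. Indeed, each point of $Y$ must be within reach of $S$. A walker of $S$ farther than $3k\ell_t$ from $Y$ belongs to a group that reaches neither $Y$ nor the other walkers. The terms with and without that walker cancel. In particular $\|U_t^{kj}\|\prec t^{k/2}$.

*Factorization.* Suppose $Y=Y_1\cup Y_2$, with the parts more than $10k\ell_t$ apart. The relevant $S$ split accordingly, and their parts use disjoint clocks and spins. The signed measure on final spins that defines $U_t^{kj}$ is then a product. Its total variation gives
$$
\kappa_t(S,Y)\le\kappa_t(S_1,Y_1)\,\kappa_t(S_2,Y_2),
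$$
up to a negligible error.

Let $p_u$ be the kernel of $G_u$ on the circle, centred at any point. For $1\le u\le3n^2$, its $a$-th derivative is $O(u^{-(a+1)/2})$ and is negligible beyond distance $\ell_u$.

**Lemma 3.** *For all fixed $j\le k$, we have $\|U_t^{kj}\|\prec1$. If $k\ge2$ and $t\le u\le3n^2$, then $\|U_t^{k1}p_u\|_1\prec\sqrt{t/u}$.*

*Proof.* We use induction on $k$ and, for fixed $k$, downward induction on $j$. The case $j=k$ follows from (6) and the range property.

Let $j<k$ and put $a(t)=\|U_t^{kj}\|$. Write $t=mh$, where $m=\lceil t^\beta\rceil$ and $\beta$ is small. By (9),
$$
U_t^{kj}=\sum_{i=0}^{m-1}U_{i'h}\sum_{l=j}^{k-1}U_h^{kl}U_{ih}^{lj},\qquad i'=m-1-i.\tag{10}
$$
By induction, the terms with $l>j$ have total norm $\prec m$. Each remaining term $U_{i'h}U_h^{kj}U_{ih}$ has norm $\prec a(h)$. We improve this when $i,i'\ge3$. Take $\gamma$ small enough for Lemma 2 to hold with both $j$ and $k$ walkers.

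Apply the term to a function $|f|\le1$ supported on one configuration. By (8), $U_{ih}f$ is a superposition of symmetrized Gaussians $\phi$ of variance comparable to $ih$, plus an error. The total weight of the superposition is $\prec1$, and the error contributes $\prec a(h)m^{k/2}h^{-\gamma}$. The pointwise bounds in (8) do not depend on $f$. It is therefore enough to bound $\|U_{i'h}U_h^{kj}\phi\|_1$.

Put $\ell=\lceil\ell_h\rceil$. Call $S$ compact if its diameter is at most $20k^2\ell$. A noncompact $S$ only sees configurations $Y$ to which factorization applies. Both factors have fewer than $k$ walkers, so such $S$ contribute $\prec1$.

For each site $x$, define
$$
\chi_x(S)=\mathbf 1_{\{S\text{ compact}\}}\frac{\#\{\text{walkers of }S\text{ within }\ell\text{ of }x\}}{k(2\ell+1)}.
$$
These functions sum to one on compact configurations, and $\chi_x$ is even under reflection about $x$.

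Let $B_x$ be a cube of side $C\ell$ centred at $x\mathbf1$. The range property and the identity $U_h^{kj}1=0$ give
$$
\|\chi_xU_h^{kj}\phi\|_1\prec a(h)\,\ell^{\,j-1}\sup_{B_x}|\phi-\phi(x\mathbf1)|.\tag{11}
$$
Only $\prec\sqrt{ih}$ sites $x$ matter, and $|\nabla\phi|\le C(ih)^{-(j+1)/2}$. Summing (11) over $x$ gives $a(h)i^{-j/2}$. For $j\ge2$ this is at most $a(h)/i$.

For $j=1$, expand $\phi$ on $B_x$ one order further. By (11), the quadratic remainders sum to $\prec a(h)/i$. The linear terms give
$$
\sum_x\phi'(x)w_x,\qquad w_x=\chi_xU_h^{k1}\big[(\,\cdot-x)\mathbf 1_{B_x}\big].
$$
Here $\|w_x\|_1\prec a(h)\sqrt h$ and $\sum_x|\phi'(x)|\le C(ih)^{-1/2}$.

The function $w_x$ is odd under reflection about $x$. Hence the function $\tilde w_x$ in (8) has integral zero. It is localized on the scale $\ell$, so the heat semigroup $G_{(i'-2)h}$ reduces its $L^1$ norm by a factor $\prec (i')^{-1/2}$. Thus
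$$
\|U_{i'h}w_x\|_1\prec\big((i')^{-1/2}+m^{k/2}h^{-\gamma}\big)\|w_x\|_1 .
$$

For every $j$, the $i$-th term therefore has norm
$$
\prec 1+a(h)\big(i^{-1}+(ii')^{-1/2}+m^{k/2}h^{-\gamma}\big).
$$
For small enough $\beta$, summing over $i$ gives $a(t)\prec t^\beta+a(h)$, where $h\le t^{1-\beta}$. Iterating $J$ times and using the range bound gives
$$
a(t)\prec t^\beta+t^{k(1-\beta)^J/2}.
$$
We may take $\beta$ arbitrarily small and then $J$ arbitrarily large. Since $t\le L^6$, this proves $a(t)\prec1$.

The second assertion follows by summing (11) over $x$, with $h=t$ and $\phi=p_u$. ∎

## 5. A Dilute Gas of Walkers

Fix $\epsilon\in(0,1)$ and a length $R$ with $L^{\epsilon/2}\le R\le nL^{-\epsilon/2}$. Put
$$
h_0=R^{1.8},\qquad h_1=R^{1.4},\qquad t_i=ih_0,\qquad \lambda=L^{\epsilon/800}\le R^{1/400}.
$$
Call a state *$k$-sparse* if every arc of length $R$ holds at most $k$ walkers. Fix an integer $k_0$ and a $k_0$-sparse initial state. Let $\tau$ be the first $i$ at which the state at time $t_i$ is not $k_0$-sparse. Write $\mathcal F_i$ for the history up to time $t_i$.

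In a $3k_0$-sparse state, link walkers that are within $3\ell_{h_0}$ of each other. The resulting groups have at most $3k_0$ members. By (3), w.o.p. no walker moves more than $\ell_{h_0}$ in time $h_0$, in any subsystem of any group. The groups then evolve separately. In particular, a $k_0$-sparse state stays $3k_0$-sparse throughout the next step w.o.p.

Two further consequences hold for a $k$-body function $w$ and a $3k_0$-sparse initial state. First, by (6), a group occupies $a$ prescribed sites at time $h_1$ with probability $\prec h_1^{-a/2}$. Multiplying over groups gives
$$
\mathbb E\,\widehat{|w|}(Z_{h_1})\prec h_1^{-k/2}\|w\|_1.\tag{12}
$$
We omit the spins from the notation from now on.

Second, each term of $\hat w$ involves at most $k$ groups. On the above event, the alternating sum over subsystems therefore vanishes for sets that meet more than $k$ groups. For $t\le h_0$, bounded $w$ and any fixed $\bar k\ge3k_0k$, it follows that
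$$
\mathbb E\hat w(Z_t)=\sum_{k'=k}^{\bar k}\widehat{U_t^{k'k}w}(Z_0)+\text{negligible}.\tag{13}
$$

The next lemma shows that the accumulated error in the heat equation is much smaller than the density bound $1/R$.

**Lemma 4.** *Let $t_l\le2n^2$. Put $F_i=\hat p_{t_l-t_i}(Z_{t_i})$ and $d_i=\mathbf 1_{\{i<\tau\}}\mathbb E[F_{i+1}-F_i\mid\mathcal F_i]$. For every fixed $q<\infty$, the $L^q$ norm of $\sum_{i=0}^{l-2}d_i$ is $\prec R^{-1.1}$.*

*Proof.* Consider a block $a\le i<b$. Put $h=t_b-t_a$ and $u=t_l-t_b$, and suppose that $h\le\min(u,T_n)$. We first prove that
$$
\Big|\mathbb E\Big[\sum_{a\le i<b}d_i\,\Big|\,\mathcal F_a\Big]\Big|\prec R^{-1.1}\sqrt{h/u}.\tag{14}
$$

Choose a fixed $K$ with $R^{-0.7K}\le L^{-30}$, and define
$$
H_t=\sum_{k=1}^K\widehat{U^{k1}_{t_b-t}p_u}(Z_t).
$$
Put $\tilde H_i=\mathbb E[H_{t_i+h_1}\mid\mathcal F_i]$ for $i<b$, and $\tilde H_b=H_{t_b}=F_b$.

Suppose the state at $t_i$ is $3k_0$-sparse. The difference $\tilde H_i-F_i$ has three contributions.

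1. The terms with $k\ge2$ contribute $\prec h_1^{-1}\sqrt{h/u}=R^{-1.4}\sqrt{h/u}$, by (12) and Lemma 3.
2. In the term $k=1$, replace $U_t$ by $G_t$. Lemma 1 gives $\|U_tp_u-G_tp_u\|_1\prec h^{1/4}u^{-1/2}$ for $t\le h$. By (12), the cost is $\prec h_1^{-1/2}h^{1/4}u^{-1/2}\le R^{-1.15}\sqrt{h/u}$.
3. During the time $h_1$, each walker changes the remaining Gaussian sum by $\prec\sqrt{h_1}/u$. Only $\prec1+\sqrt u/R\le2\sqrt{u/h_0}$ walkers matter. The cost is $\prec\sqrt{h_1/(uh_0)}\le R^{-1.1}\sqrt{h/u}$.

Thus $|\tilde H_i-F_i|\prec R^{-1.1}\sqrt{h/u}$.

For $i<\tau$, apply (13) to the step of $H$ that starts at time $t_i+h_1$. By (9), all terms with at most $K$ walkers cancel. The others involve between $K+1$ and $3k_0K$ walkers, and their coefficients have $\|\cdot\|_1\prec1$ by Lemma 3. So (12) gives
$$
|\mathbb E[\tilde H_{i+1}-\tilde H_i\mid\mathcal F_i]|\prec R^{-0.7K}\le L^{-30}.
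$$

There are at most $2L^6$ steps, and the state at $\tau$ is $3k_0$-sparse w.o.p. Optional stopping of $\tilde H_i$ at $b\wedge\tau$ proves (14).

To pass from conditional means to the sum itself, we use a dyadic martingale decomposition, as in [17]. Split the indices into ranges on which $l-i-1$ lies between consecutive powers of two. Subdivide any range longer than $T_n$ into dyadic blocks. This gives a number of blocks bounded by a power of $\log L$. Blocks that extend below time zero are cut off there.

Halve each block repeatedly. For a sub-block $J$, let $m_J$ be the conditional mean of $\sum_{i\in J}d_i$ at the start of $J$. For a single index, $m_{\{i\}}=d_i$. The sum over a block is therefore its own conditional mean plus the sum of
$$
m_{J'}+m_{J''}-m_J
$$
over all its sub-blocks $J$, where $J'$ and $J''$ are the halves of $J$.

For sub-blocks of a fixed length $h$, these terms are martingale differences. In a range at distance of order $u$ from $t_l$ there are $O(u/h)$ of them, each bounded by (14). Azuma's inequality bounds their sum in $L^q$ by $\prec R^{-1.1}$. There are $O(\log L)$ lengths, which completes the proof. ∎

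**Lemma 5.** *Let $t_I\le2n^2$, $R^2\le\bar u\le n^2$ and $|\theta|\le\lambda^4R$, with $\theta p_{\bar u}\ge-1/2$. Put*
$$
u_i=\bar u+t_I-t_i,\qquad f_i=\tfrac12\log(1+\theta p_{u_i}),\qquad X_i=\hat f_i(Z_{t_i}).
$$
*Then, for $x>0$,*
$$
\mathbb P(\tau\ge I,\ X_I>X_0+x+1)\le e^{-x}+\text{negligible}.
$$

*Proof.* We have $e^{2f_i}=G_{h_0}e^{2f_{i+1}}$. By Jensen's inequality, $q_i=f_i-G_{h_0}f_{i+1}$ is nonnegative for $i<I$. Put $q_I=f_I$. The integrals telescope, so $\sum_i\int|q_i|\le3|\theta|$. Moreover,
$$
X_{i+1}-X_i=\xi_i-\hat q_i(Z_{t_i}),\qquad \xi_i=\hat f_{i+1}(Z_{t_{i+1}})-\widehat{G_{h_0}f_{i+1}}(Z_{t_i}).
$$
Since $|\theta|\le R^{1.01}$,
$$
|f_i'|\le CR^{1.01}u_i^{-1},\qquad |f_i''|\le CR^{1.02}u_i^{-3/2}.\tag{15}
$$
These derivatives are negligible beyond distance $\ell_{u_i}$. For $i<\tau$, that region holds $\prec\sqrt{u_i}/R$ walkers.

*Means.* Write
$$
f_{i+1}=q_{i+1}+\sum_{l\ge i+2}G_{t_l-t_{i+1}}q_l
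$$
and insert this in $\sum_{i<I\wedge\tau}\mathbb E[\xi_i\mid\mathcal F_i]$. The terms with $l\ge i+2$ give a superposition of the sums in Lemma 4, with weights $q_l(y)\,dy$. By Minkowski's inequality, its $L^q$ norm is $\prec|\theta|R^{-1.1}\le R^{-0.09}$ for every $q$.

The term $q_{i+1}$ contributes $\prec\sqrt{h_0}\sup|q_{i+1}'|$ per walker. For $i<I$, differentiation gives
$$
q_i'=\frac{\operatorname{Cov}(e^{2f_{i+1}},f_{i+1}')}{e^{2f_i}},
$$
where the covariance is over a Gaussian step of duration $h_0$. Hence $|q_i'|\le Ch_0R^{2.03}u_i^{-5/2}$. Summing over walkers and steps gives $\prec R^{-0.07}$. The last term, $q_I=f_I$, gives $\prec R^{-0.09}$ by (15).

The sum of the conditional means is therefore $o(1)$ w.o.p.

*Fluctuations.* For $i<\tau$, let $\Delta_\Gamma$ be the change of $\hat f_{i+1}$ over a group $\Gamma$ evolving alone for time $h_0$. Set it to zero if a walker moves more than $\ell_{h_0}$. These variables are independent given $\mathcal F_i$, are $o(1)$ by (15), and w.o.p. sum to the true change.

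By (2) and (3), the total displacement of $\Gamma$ has second moment $(1+o(1))2D|\Gamma|h_0$. Taylor's formula then gives
$$
\log\mathbb E e^{\Delta_\Gamma-\mathbb E\Delta_\Gamma}\le\tfrac32Dh_0\sum_{y\in\Gamma}f_{i+1}'(y)^2+e_i,
$$
where $e_i\prec h_0^2\sup|f_{i+1}''|^2$. The same expansion for a Gaussian step shows that the leading term of $q_i$ is $2Dh_0(f_{i+1}')^2$. With an error of the same size,
$$
q_i(y)\ge\tfrac32Dh_0f_{i+1}'(y)^2-e_i .
$$
By (15), the errors summed over walkers and steps are
$$
\prec\sum_i\frac{\sqrt{u_i}}R\,h_0^2R^{2.04}u_i^{-3}\prec R^{-0.16}.
$$

It follows that the stopped sum of $\sum_\Gamma(\Delta_\Gamma-\mathbb E\Delta_\Gamma)-\hat q_i(Z_{t_i})$ has exponential moment at most $1+o(1)$. On $\{\tau\ge I\}$, it differs from $X_I-X_0$ by $o(1)$ w.o.p. Markov's inequality proves the lemma. ∎

## 6. The Largest Cluster and the Largest Gap

We now prove the theorem. We may assume $\epsilon<1$. We may also assume $NM>L^{1+\epsilon}$, since otherwise the event in (1) is empty. Fix a large exponent $A'$. We use Lemma 5 in two ways, with the Gaussians centred at a site $y$.

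**Sparsity persists.** Suppose that initially every arc of length $\lambda R$ holds at most $k_1$ walkers. Take $\bar u=R^2$ and $\theta=\lambda R$.

The $O(k_1)$ walkers within $\lambda R$ of $y$ each contribute $O(\log\lambda)$ to $X_0$. The others contribute $O(k_1)$ in total, because the Gaussian decreases with distance. Thus $X_0\le Ck_1\log\lambda$, with $C$ independent of $k_0$.

If more than $k_0$ walkers lie within $R$ of $y$ at time $t_I$, then $X_I\ge(k_0/3)\log\lambda$. Apply Lemma 5 and sum over $y$ and $I$. For $k_0$ large enough in terms of $k_1$, $A'$ and $\epsilon$, we obtain
$$
\mathbb P(t_\tau\le2n^2)\le L^{-A'}.\tag{16}
$$

**Empty arcs are filled.** Take $\bar u=(\lambda^3R)^2$ and $\theta=-c\lambda^3R$, with $c>0$ a constant small enough that $\theta p_{\bar u}\ge-1/2$. Suppose in addition that, for every centre $y$,
$$
\hat p_{\bar u+t_I}(Z_0)\ge\frac1{C\lambda^2R}.\tag{17}
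$$
Then $X_0\le-\lambda/C$. If there is no walker within $\lambda^4R$ of $y$ at time $t_I$, then $X_I\ge-1$.

Lemma 5 and (16) now show that every site has a walker within $\lambda^4R$ at time $t_I$, except with probability $2L^{-A'}$.

**The largest cluster.** Use (V), with
$$
n=N,\qquad R=L^{\epsilon/2}L/M,\qquad m_*=\lfloor N/(\lambda^2R)\rfloor\le M.
$$
The assumption on $NM$ gives $R\le nL^{-\epsilon/2}$. Choose $t_I\in[n^2,2n^2]$, so that $p_{\bar u+t_I}$ is comparable to $1/n$.

Let $\beta_m$ be the probability under $\pi_{N,m}$ that some arc of length $\lambda R$ holds at least $k_1$ walkers. Then $\beta_0=0$. By (M1), a sample of $\pi_{N,m+1}$ can be obtained by adding one walker to a sample of $\pi_{N,m}$. Except with probability $\beta_m$, it therefore satisfies the assumption of (16).

For $m<m_*$, run this sample for time $t_I$, which preserves its law. Apply Lemma 5 with $\bar u=(\lambda R)^2$ and $\theta=\lambda^2R$. Now $X_0\le C\lambda^2Rm_*/n\le C$. On the other hand, $k_1$ walkers within $\lambda R$ of $y$ force $X_I\ge(k_1/3)\log\lambda$.

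Choose $k_1$ large in terms of $A'$ and $\epsilon$, and then choose $k_0$ as in (16). We get $\beta_{m+1}\le\beta_m+2L^{-A'}$, and hence $\beta_{m_*}\le2L^{1-A'}$.

Run a sample of $\pi_{N,m_*}$ once more for time $t_I$. Condition (17) holds because $m_*/n$ is comparable to $1/(\lambda^2R)$. Thus, except with probability $O(L^{1-A'})$, there is no run of more than $2\lambda^4R$ empty gaps under $\pi_{N,m_*}$.

By (M1), the same holds under $\pi_{N,M}$. A cluster of size $s$ contains $s-1$ consecutive empty gaps, so
$$
s_*\le2\lambda^4R+1\le L^\epsilon/(1-\rho).
$$

**The largest gap.** Put $R=L^{\epsilon/2}L/N\le L^{1-\epsilon/2}$. Take a sample of $\pi_{N,M}$ and add $\lceil\lambda R\rceil$ vacancies to every gap. Use (P) on the enlarged ring, which has $n=L+N\lceil\lambda R\rceil$ sites. The assumption of (16) holds with $k_1=2$.

An arc of length $3L$ contains at most $L$ of the original sites, so it holds at least $L/(\lambda R)$ particles. Choose $t_I\in[L^2,2L^2]$. Then $\bar u+t_I$ is comparable to $L^2$, and (17) holds.

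Except with probability $2L^{-A'}$, all gaps of the enlarged system at time $t_I$ are at most $2\lambda^4R$. By (M1), they dominate the gaps of the original system, which is still in its steady state. Hence
$$
g_*\le2\lambda^4R\le L^\epsilon/\rho.
$$

Taking $A'=A+1$ proves the theorem. ∎

## 7. Conclusion

We have proved that the 2S-BEP has no aggregation transition at any finite ratio of translation to switching rates. In the steady state, both the largest cluster and the largest gap grow more slowly than any power of the system size. The single cluster observed in [3] is therefore a finite-size effect, and it is not replaced in large systems by several macroscopic or mesoscopic clusters.

Some questions remain open. The approximate theories [4, 5] predict exponential tails, and hence a largest cluster of order $\log L$. Our bound does not reach this. Nor does it exclude coexistence of two phases in which clusters and gaps are both small. We have not tracked the dependence of the constants on $Q$, so the argument does not give the crossover $Q\sim L^2$. The single-species model with directional memory in [3] is not covered.

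It is useful to compare other one-dimensional models. The conserved-mass aggregation model [18] is also monotone [19] and reflection symmetric, yet it condenses. These two properties alone therefore cannot explain the theorem. In that model a whole mass can hop, which in the particle picture is a jump across an entire gap. The locality used in Section 3 is lost.

In the active exclusion process of [6], the hop rate decreases with the gap ahead, and a jamming transition is reported at fast switching. There (M1) fails.

Finally, the apparent transition in the model of Arndt, Heinzel and Rittenberg [20] was identified as a crossover through its exact steady state [21]. The present argument settles the corresponding question for the 2S-BEP without such a solution.
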